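\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{subsection}

\def\lie#1{\mathfrak{#1}}
\def\het{{\rm ht}}
\def\endd{\hfill$\diamond$}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfn}{\mathbf n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\sG}{\mathsf G}
\newcommand{\sP}{\mathsf P}
\newcommand{\sL}{\mathsf L}
\newcommand{\sQ}{\mathsf Q}

\begin{document}
\title[Cominuscule Truncated Weyl Modules]{Cominuscule Truncated Weyl Modules are Fusion Products: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fourier, Martins and Moura proved that the truncated Weyl module $W_N(m\omega_i)$ is a fusion product of irreducible modules whenever the simple root $\alpha_i$ has coefficient $1$ in the highest root. Their proof depends on the theory of Chari-Venkatesh modules and on Naoi's presentation of fusion products of Kirillov-Reshetikhin modules. We give a short proof, uniform in the type of the Lie algebra, which starts from the defining relations and quotes no theorem about current algebras. One reflection produces a map from a twist of a Weyl module truncated at $N-1$ to the one truncated at $N$. Iterating this map bounds the dimension by that of the space of sections of a line bundle on a tower of flag varieties, and the latter is computed by Kawamata-Viehweg vanishing.
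\end{abstract}

\maketitle

\section{Introduction}

Let $\lie g$ be a complex simple Lie algebra. The local Weyl modules, which go back to Chari and Pressley \cite{CP}, are the universal finite-dimensional highest-weight modules for the current algebra $\lie g[t]$. Their defining relations are few, but their dimensions are hard to read from them. These dimensions were found in \cite{CL,FoL,N1}, where the graded local Weyl modules are shown to be fusion products, in the sense of Feigin and Loktev \cite{FL}, of the fundamental ones.

Replacing $\CC[t]$ by $\CC[t]/(t^N)$ gives the truncated Weyl modules $W_N(\lambda)$. The expected description of these involves the set $P^+(\lambda,N)$ of decompositions of $\lambda$ into $N$ dominant weights, ordered as in \cite{CFS}. It is due to Chari, Fourier and Sagaki and is recorded in \cite{Fou,KL}.

\medskip
\noindent\textbf{Conjecture:} If $N\le|\lambda|$ and $(\lambda_1,\dots,\lambda_N)$ is maximal in $P^+(\lambda,N)$, then the graded $\lie g[t]$-modules $W_N(\lambda)$ and $V(\lambda_1)*\cdots*V(\lambda_N)$ are isomorphic.
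\medskip

After the first cases were treated in \cite{Fou,KL,Rav}, Fourier, Martins and Moura \cite{FMM} proved the conjecture for all multiples of a cominuscule weight $\omega_i$, meaning that $\alpha_i$ has coefficient $1$ in the highest root. The fusion product is easily seen to be a quotient of $W_N(\lambda)$, so the content of their theorem is an upper bound for $\dim W_N(m\omega_i)$. To obtain it, they identify $W_N(\lambda)$ with a Chari-Venkatesh module using \cite{CV,KL}. They then invoke Naoi's presentation of fusion products of Kirillov-Reshetikhin (KR) modules \cite[Theorem B]{N4}, a lemma from \cite{Rav}, and the irreducibility of cominuscule KR modules \cite{Cha}. Most of the difficulty lies in Naoi's theorem, which requires a functional realization of the dual of $U(\lie n^-[t,t^{-1}])$ and the fermionic formula of \cite{DK}. That formula rests in turn on the representation theory of quantum affine algebras.

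Here we prove the theorem of \cite{FMM} (Theorem \ref{t:main} below) without any of these results. There are two steps. First, $W_N(m\omega_i)$ is generated by the image of a twist of $W_{N-1}(m'\omega_i)$, where $m'=m-\lceil m/N\rceil$ (Proposition \ref{p:shift}). Just one relation has to be checked, and it follows from the Weyl group symmetry of weights. By induction, $W_N(m\omega_i)^*$ embeds in the space of sections of a line bundle on a smooth projective variety $Y_N$, which is an $N$-fold iterated $\sG/\sP$-bundle. Second, this space of sections has the dimension of the fusion product (Proposition \ref{p:sections}). Indeed, the Euler characteristic is multiplicative along the tower, and the higher cohomology vanishes. The tools we quote are textbook ones: the PBW theorem, Weyl's dimension formula, and the theorems of Borel-Weil-Bott, Riemann-Roch and Kawamata-Viehweg. The last is the deepest, and it is a general statement about projective varieties.

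Both steps have precedents. Building a fusion product by alternately twisting and inducing is an idea of Naoi \cite{N2}. In type $A$, he derived a presentation from it by following the Chari-Venkatesh relations through one simple reflection at a time \cite{N3}. That argument is the closest one we know to Proposition \ref{p:shift}. The varieties $Y_N$ are convolution varieties of the affine Grassmannian. Their connection with fusion products was studied by B.~Feigin and E.~Feigin \cite{FF} for $\lie{sl}_2$ and by Dumanski \cite{Dum} in general, and it has recently been used to obtain presentations in \cite{KM}. In particular, the statement of Proposition \ref{p:sections} is not new. It is covered by \cite{Dum}, where the proof uses the theory of generalized Demazure modules \cite{LLM} and a Beilinson-Drinfeld deformation. We prove it directly, using the smoothness of $Y_N$. Applying vanishing theorems of Kodaira type to varieties of this kind is a classical method; see \cite{Kum} and \cite[\S2.3]{Bri}. The point of this paper is that the defining relations of $W_N(m\omega_i)$ lead straight to $Y_N$, so that neither a presentation of fusion products nor any theory of Demazure modules is needed.

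Section \ref{s:main} contains the definitions and the statements, and Section \ref{s:pf} the proofs. Section \ref{s:rem} gives an example in rank one and comments on the hypotheses.

\section{The Main Results}\label{s:main}

A statement ending with $\diamond$ is proved in Section \ref{s:pf}. The ground field is $\CC$.

\subsection{Truncated Weyl Modules}
Fix a triangular decomposition $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$, with Chevalley generators $x_j^\pm,h_j$, simple roots $\alpha_j$ and fundamental weights $\omega_j$, for $j\in I$. We write $R^+$ for the set of positive roots, $h_\alpha$ for the coroot of $\alpha$, $\theta$ for the highest root, and $\het_j(\alpha)$ for the coefficient of $\alpha_j$ in $\alpha$. For $\lambda$ in the set $P^+$ of dominant integral weights, $V(\lambda)$ is the irreducible $\lie g$-module of highest weight $\lambda$, and $|\lambda|=\sum_j\lambda(h_j)$. For a subspace $\lie a\subseteq\lie g$, put $\lie a[t]=\lie a\otimes\CC[t]$.

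The truncated Weyl module $W_N(\lambda)$ is the graded $\lie g[t]$-module with one generator $v$, of degree $0$, and relations
\begin{equation}\label{e:weyl}
\begin{gathered}
\lie n^+[t]v=0,\qquad (h\otimes t^r)v=\delta_{r,0}\lambda(h)v,\\
(x_j^-)^{\lambda(h_j)+1}v=0,\qquad t^N\lie g[t]v=0,
\end{gathered}
\end{equation}
for $h\in\lie h$, $r\ge0$ and $j\in I$. We allow $W_0(0)=\CC$. The ideal $t^N\lie g[t]$ acts by zero, so the weight spaces of $W_N(\lambda)=U(\lie n^-[t])v$ are finite-dimensional. The $x_j^\pm$ act locally nilpotently, so the set of weights is stable under the Weyl group. Being bounded above by $\lambda$, it is finite. Thus $\dim W_N(\lambda)<\infty$.

\subsection{Fusion Products}
Let $\lambda_1,\dots,\lambda_N\in P^+$ and let $a_1,\dots,a_N\in\CC$ be distinct. Evaluation at these points maps $\lie g[t]$ onto $\lie g^{\oplus N}$, and so makes $V(\lambda_1)\otimes\cdots\otimes V(\lambda_N)$ an irreducible $\lie g[t]$-module. Filter it by the subspaces $U(\lie g[t])_{\le r}\,u$, where $u$ is the tensor product of highest-weight vectors and the subscript bounds the degree in $t$. The associated graded $\lie g[t]$-module is the fusion product $V(\lambda_1)*\cdots*V(\lambda_N)$ of \cite{FL}. It is generated by the class of $u$ and has dimension $\prod_j\dim V(\lambda_j)$.

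Let $P^+(\lambda,N)$ be the set of all $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_N)\in(P^+)^N$ with sum $\lambda$. Denote by $r_{\alpha,k}(\boldsymbol\lambda)$ the sum of the $k$ smallest among the numbers $\lambda_1(h_\alpha),\dots,\lambda_N(h_\alpha)$. As in \cite{CFS}, write $\boldsymbol\mu\le\boldsymbol\lambda$ if $r_{\alpha,k}(\boldsymbol\mu)\le r_{\alpha,k}(\boldsymbol\lambda)$ for all $\alpha\in R^+$ and $1\le k\le N$.

The following is the main theorem of \cite{FMM}. The restriction $N\le m$ coming from the conjecture will not be needed.

\begin{thm}\label{t:main}
Let $i\in I$ satisfy $\het_i(\theta)=1$, let $m\ge0$ and $N\ge1$, and let $(\lambda_1,\dots,\lambda_N)$ be maximal in $P^+(m\omega_i,N)$. For every choice of distinct $a_1,\dots,a_N$, there is an isomorphism of graded $\lie g[t]$-modules $W_N(m\omega_i)\cong V(\lambda_1)*\cdots*V(\lambda_N)$.\endd
\end{thm}

From now on we fix such an $i$ and write $\omega=\omega_i$ and $f=x_i^-$. For $\bfm=(m_1,\dots,m_N)\in\ZZ^N$, put $\bfm'=(m_2,\dots,m_N)$. We call $\bfm$ a partition if $m_1\ge\cdots\ge m_N\ge0$, and a balanced partition if moreover any two entries differ by at most $1$. For $N\ge1$, every $m\ge0$ has exactly one balanced partition in $\ZZ^N$. If $\bfm$ is balanced, so is $\bfm'$.

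\subsection{Lowering the Truncation}
Since $\het_i(\theta)=1$, the grading of $\lie g$ by $\het_i$ has the form $\lie g=\lie g_{-1}\oplus\lie g_0\oplus\lie g_1$. Consider the subalgebras
\[
\lie p=\lie g_0\oplus\lie g_1\qquad\text{and}\qquad \lie q=\lie p\oplus t\lie g[t].
\]
For $k\in\ZZ$, let $\CC_{k\omega}$ be the one-dimensional $\lie p$-module of weight $k\omega$. It becomes a $\lie q$-module by letting $t\lie g[t]$ act as zero.

Let $\sigma$ be the $\CC((t))$-linear automorphism of the Lie algebra $\lie g((t))$ that multiplies $\lie g_a$ by $t^a$ for $a=-1,0,1$. Then
\[
\sigma(\lie q)=\lie g_{-1}[t]\oplus\lie g_0[t]\oplus t\lie g_1[t]\subseteq\lie g[t],
\]
so every $\lie g[t]$-module $E$ pulls back to a $\lie q$-module $\sigma^*E$.

\begin{prop}\label{p:shift}
Let $N\ge1$, let $\bfm\in\ZZ^N$ be the balanced partition of $m$, and put $m'=m-m_1$. There is a homomorphism of $\lie q$-modules
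\[
\CC_{m_1\omega}\otimes\sigma^*W_{N-1}(m'\omega)\longrightarrow W_N(m\omega)
\]
whose image contains the generator $v$.\endd
\end{prop}

\subsection{A Tower of Flag Varieties}
Let $\sG$ be the simply connected group with Lie algebra $\lie g$, and let $\sL\subset\sP$ be the connected subgroups with Lie algebras $\lie g_0\subset\lie p$. Let $\sQ$ be the preimage of $\sP$ in $\sG[[t]]=\sG(\CC[[t]])$ under $t\mapsto0$, so that $\sG[[t]]/\sQ=\sG/\sP$. All actions of $\sG[[t]]$ and $\sQ$ below factor through their reductions modulo a power of $t$, which are connected algebraic groups. For instance, $W_N(\lambda)$ is a $\sG[[t]]$-module, because it is finite-dimensional and $t\lie g[t]$ acts nilpotently. A character of $\sQ$ is determined by its $\lie h$-weight.

Since the big cell is an open neighbourhood of $\sP$ in $\sG$, every element of $\sQ$ is uniquely a product $\exp(tx)\,l\exp(y)$ with $x\in\lie g_{-1}[[t]]$, $l\in\sL[[t]]$ and $y\in\lie g_1[[t]]$. The automorphism of $\sG(\CC((t)))$ that integrates $\sigma$ sends this product to $\exp(x)\,l\exp(ty)$. It therefore restricts to a homomorphism
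\[
\sigma:\sQ\longrightarrow\sG[[t]].
\]
This homomorphism fixes $\sL$ pointwise, and $\sigma(q)\bmod t^r$ depends only on $q\bmod t^{r+1}$.

Define $\sG[[t]]$-varieties $Y_N$ by letting $Y_0$ be a point and
\[
Y_N=\sG[[t]]\times^{\sQ}Y_{N-1},\qquad\text{where}\quad [gq,y]=[g,\sigma(q)y]\quad\text{for } q\in\sQ.
\]
The projection $\pi:Y_N\to\sG/\sP$ is a locally trivial fibration, and we identify its fiber over the base point with $Y_{N-1}$. By induction, $Y_N$ is smooth and irreducible of dimension $N\dim\lie g_1$. It is also projective, because $Y_N=\sG\times^{\sP}Y_{N-1}$ and a smooth projective $\sP$-variety embeds equivariantly in the projective space of a $\sP$-module.

As for any associated bundle, restriction to the fiber is an equivalence from $\sG[[t]]$-equivariant vector bundles on $Y_N$ to $\sQ$-equivariant vector bundles on $Y_{N-1}$. Starting with the trivial bundle on $Y_0$, we may thus define equivariant line bundles $\cL(\bfm)$ on $Y_N$, for $\bfm\in\ZZ^N$, by
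\begin{equation}\label{e:L}
\cL(\bfm)|_{Y_{N-1}}=\CC_{-m_1\omega}\otimes\sigma^*\cL(\bfm').
\end{equation}
Here $\sigma^*$ again indicates that $\sQ$ acts through $\sigma$. We have $\cL(\bfm+\bfn)=\cL(\bfm)\otimes\cL(\bfn)$ and, for all $s\ge0$,
\begin{equation}\label{e:push}
R^s\pi_*\cL(\bfm)=\sG[[t]]\times^{\sQ}\bigl(\CC_{-m_1\omega}\otimes\sigma^*H^s(Y_{N-1},\cL(\bfm'))\bigr).
\end{equation}

\begin{prop}\label{p:sections}
If $\bfm\in\ZZ^N$ is a partition, then $H^0(Y_N,\cL(\bfm))$ has dimension $\prod_{j=1}^N\dim V(m_j\omega)$.\endd
\end{prop}

\section{Proofs}\label{s:pf}

\subsection{Basic Facts About Fusion Products}
The next two lemmas are well known (cf.\ \cite{CFS,FMM}), and we include their short proofs.

\begin{lem}\label{l:onto}
For every $(\lambda_1,\dots,\lambda_N)\in P^+(\lambda,N)$, the module $V(\lambda_1)*\cdots*V(\lambda_N)$ is a graded quotient of $W_N(\lambda)$.
\end{lem}

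\begin{proof}
The vector $u$ has weight $\lambda$, is an eigenvector for $\lie h[t]$, and is killed by $\lie n^+[t]$ and by $(x_j^-)^{\lambda(h_j)+1}$. So its class satisfies the first three relations in \eqref{e:weyl}. For $x\in\lie g$, the element $x\otimes t^r\prod_j(t-a_j)$ kills the tensor product. Hence its leading term $x\otimes t^{r+N}$ kills the associated graded module.
\end{proof}

\begin{lem}\label{l:max}
Let $\bfm\in\ZZ^N$ be the balanced partition of $m$. Every maximal element of $P^+(m\omega,N)$ is a permutation of $\bfm\omega=(m_1\omega,\dots,m_N\omega)$.
\end{lem}

\begin{proof}
Up to permutation, an element of $P^+(m\omega,N)$ is $\bfn\omega$ for a partition $\bfn$ of $m$. If the last $k$ entries of $\bfn$ had a larger sum than those of $\bfm$, there would be indices $a\le N-k<b$ with $m_a>n_a\ge n_b>m_b$. This is impossible since $\bfm$ is balanced, so $\bfn\omega\le\bfm\omega$. If $\bfn\omega$ is maximal, it follows that $r_{\alpha_i,k}(\bfn\omega)=r_{\alpha_i,k}(\bfm\omega)$ for all $k$, that is, $\bfn=\bfm$.
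\end{proof}

\subsection{Proof of Proposition \ref{p:shift}}
The subalgebra generated by $\lie n^+[t]$, $\lie h[t]$, $t^N\lie g[t]$ and the $x_j^-$ with $j\ne i$ is
\[
\lie s_N=\lie p[t]\oplus t^N\lie g_{-1}[t]\subseteq\lie q.
\]
Thus the relations \eqref{e:weyl} for $W_N(m\omega)$ say that $\lie s_N$ acts on $v$ as it does on $\CC_{m\omega}$, and that $f^{m+1}v=0$. This settles the case $N=1$, where $\lie s_1=\lie q$ and $m'=0$.

Let $N\ge2$. By the same description, $W_{N-1}(m'\omega)=M/U(\lie g[t])f^{m'+1}w$, where
\[
M=U(\lie g[t])\otimes_{U(\lie s_{N-1})}\CC_{m'\omega}\qquad\text{and}\qquad w=1\otimes1.
\]
We have $\lie g[t]=\sigma(\lie q)\oplus\lie g_1$ and $\lie s_{N-1}=\sigma(\lie s_N)\oplus\lie g_1$. By the PBW theorem, $M$ is therefore isomorphic to $U(\sigma(\lie q))\otimes_{U(\sigma(\lie s_N))}\CC_{m'\omega}$ as a $\sigma(\lie q)$-module. As in a Verma module, $f^{m'+1}w$ is killed by $\lie n^+$, which contains $\lie g_1$. Hence
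\[
U(\lie g[t])f^{m'+1}w=U(\sigma(\lie q))f^{m'+1}w.
\]
Now pull back by $\sigma$, noting that $\sigma(f\otimes t)=f$, and tensor with $\CC_{m_1\omega}$. We find that the $\lie q$-module $\CC_{m_1\omega}\otimes\sigma^*W_{N-1}(m'\omega)$ has one generator with the following defining relations: $\lie s_N$ acts on it as on $\CC_{m\omega}$, and $(f\otimes t)^{m'+1}$ kills it. So it only remains to prove that
\begin{equation}\label{e:rel}
(f\otimes t)^{m'+1}v=0\qquad\text{in } W_N(m\omega).
\end{equation}

This vector has degree $m'+1$ and weight $m\omega-(m'+1)\alpha_i$. The reflection in $\alpha_i$ takes this weight to $\mu=m\omega-(m_1-1)\alpha_i$. Each graded piece of $W_N(m\omega)$ is a finite-dimensional $\lie g$-module, so it suffices to show that $\mu$ does not occur in degree $m'+1$. If $m_1=0$, it does not occur at all. Otherwise, the $\mu$-weight space is spanned by the vectors
\[
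(f\otimes t^{r_1})\cdots(f\otimes t^{r_{m_1-1}})v,\qquad 0\le r_1,\dots,r_{m_1-1}\le N-1.
\]
Since $\bfm$ is balanced, their degrees are at most $(N-1)(m_1-1)\le m_2+\cdots+m_N=m'$. This proves \eqref{e:rel}.\qed

\subsection{Proof of Proposition \ref{p:sections}}
We use the following form of the Kawamata-Viehweg theorem \cite{Kaw,Vie}. Its hypotheses imply that $\mathcal M$ is nef and big; see \cite[Theorems 2.2.16 and 4.3.1]{Laz}.

\begin{thm}\label{t:KV}
Let $Y$ be a smooth irreducible complex projective variety of dimension $d$, with canonical bundle $K_Y$. Let $\mathcal M$ be a line bundle on $Y$ such that some positive power of $\mathcal M$ is globally generated and $c_1(\mathcal M)^d>0$. Then $H^s(Y,K_Y\otimes\mathcal M)=0$ for all $s>0$.\qed
\end{thm}

We need the Euler characteristic of $\cL(\bfm)$, the canonical bundle of $Y_N$, and a supply of globally generated line bundles. Each comes from restriction to the fiber $Y_{N-1}$ and induction on $N$, the case $N=0$ being trivial.

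\begin{lem}\label{l:chi}
For $\bfm\in\ZZ_{\ge0}^N$, we have $\chi(Y_N,\cL(\bfm))=\prod_j\dim V(m_j\omega)$.
\end{lem}

\begin{proof}
Put $E^s=H^s(Y_{N-1},\cL(\bfm'))$. Since $\sigma$ fixes the Levi subgroup $\sL$ pointwise, the $\sP$-modules $\sigma^*E^s$ and $E^s$ have the same composition factors. The bundle \eqref{e:push} on $\sG/\sP$ therefore has the same Euler characteristic as $\sG\times^{\sP}(\CC_{-m_1\omega}\otimes E^s)$. Since $E^s$ is a $\sG$-module, the latter bundle is a direct sum of $\dim E^s$ copies of $\sG\times^{\sP}\CC_{-m_1\omega}$. By the Borel-Weil-Bott theorem,
\[
\chi(\sG/\sP,R^s\pi_*\cL(\bfm))=\dim V(m_1\omega)\cdot\dim E^s.
\]
Taking the alternating sum over $s$ gives $\chi(Y_N,\cL(\bfm))=\dim V(m_1\omega)\cdot\chi(Y_{N-1},\cL(\bfm'))$.
\end{proof}

The sum of the roots of $\lie g_1$ is the weight of the one-dimensional $\lie g_0$-module $\det\lie g_1$. It thus equals $c\,\omega$ for an integer $c$, and $c>0$ because these roots are positive.

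\begin{lem}\label{l:can}
The canonical bundle of $Y_N$ is $\cL(-c,\dots,-c)$, as an equivariant bundle.
\end{lem}

\begin{proof}
The normal bundle of the fiber $Y_{N-1}$ is $(\lie g/\lie p)\otimes\cO$. Hence $K_{Y_N}|_{Y_{N-1}}=\CC_{c\omega}\otimes\sigma^*K_{Y_{N-1}}$. Now compare with \eqref{e:L}.
\end{proof}

\begin{lem}\label{l:gen}
If $\bfm\in\ZZ^N$ is a partition, then $\cL(2c\,\bfm)$ is globally generated.
\end{lem}

\begin{proof}
Every partition is a sum of the partitions $\mathbf 1_k=(1,\dots,1,0,\dots,0)$ with $k$ ones, $0\le k\le N$. So it suffices to show that $\cL(2c\,\mathbf 1_k)$ is the determinant of a quotient of a trivial bundle. For this we use the usual lattice model of the affine Grassmannian.

Let $\Lambda=\lie g[[t]]$, with the adjoint action of $\sG[[t]]$. The map $\phi=t\sigma^{-1}$ is an injective $\CC[[t]]$-linear endomorphism of $\Lambda$, with image
\[
\phi(\Lambda)=t^2\lie g_{-1}[[t]]\oplus t\lie g_0[[t]]\oplus\lie g_1[[t]].
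\]
It satisfies $\phi(\sigma(q)x)=q\phi(x)$ for $q\in\sQ$ and $x\in\Lambda$. Consequently, the formulas
\[
\Lambda_0(z)=\Lambda,\qquad \Lambda_k([g,y])=g\,\phi(\Lambda_{k-1}(y))\quad(1\le k\le N)
\]
attach well-defined subspaces $\Lambda_k(z)\subseteq\Lambda$ to each point $z=[g,y]$ of $Y_N$. By induction, $\Lambda_k(z)$ contains $t^{2k}\Lambda$, has codimension $k\dim(\Lambda/\phi(\Lambda))$, and depends algebraically and equivariantly on $z$. The spaces $\Lambda/\Lambda_k(z)$ therefore form an equivariant vector bundle $\cE_{N,k}$ on $Y_N$, which is a quotient of the trivial bundle with fiber $\Lambda/t^{2k}\Lambda$.

We have $\cE_{N,0}=0$. For $k\ge1$, there is an exact sequence of $\sQ$-equivariant bundles
\[
0\to\sigma^*\cE_{N-1,k-1}\xrightarrow{\ \phi\ }\cE_{N,k}|_{Y_{N-1}}\to(\Lambda/\phi(\Lambda))\otimes\cO\to0.
\]
As an $\lie h$-module, $\Lambda/\phi(\Lambda)$ is $\lie g_{-1}\oplus\lie g_{-1}\oplus\lie g_0$, so its determinant is $\CC_{-2c\omega}$. Taking determinants and comparing with \eqref{e:L}, we get $\det\cE_{N,k}=\cL(2c\,\mathbf 1_k)$.
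\end{proof}

Now let $\bfm\in\ZZ^N$ be a partition, and put $\mathcal M=\cL(m_1+c,\dots,m_N+c)$ and $d=\dim Y_N$. Then $\cL(\bfm)=K_{Y_N}\otimes\mathcal M$ by Lemma \ref{l:can}, and $\mathcal M^{\otimes2c}$ is globally generated by Lemma \ref{l:gen}. By Lemma \ref{l:chi},
\[
\chi(Y_N,\mathcal M^{\otimes k})=\prod_{j=1}^N\dim V\bigl(k(m_j+c)\omega\bigr)\qquad(k\ge0).
\]
By Weyl's dimension formula, each factor is a polynomial in $k$ of degree $\dim\lie g_1$ with positive leading coefficient. So the coefficient of $k^d$ in the product is positive. By Riemann-Roch, this coefficient is $c_1(\mathcal M)^d/d!$. Theorem \ref{t:KV} now gives $\dim H^0(Y_N,\cL(\bfm))=\chi(Y_N,\cL(\bfm))$, and Lemma \ref{l:chi} completes the proof of Proposition \ref{p:sections}.\qed

\subsection{Proof of Theorem \ref{t:main}}
Let $\bfm\in\ZZ^N$ be the balanced partition of $m$. We construct an injective homomorphism of $\sG[[t]]$-modules
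\begin{equation}\label{e:emb}
W_N(m\omega)^*\longrightarrow H^0(Y_N,\cL(\bfm))
\end{equation}
by induction on $N$. For $N=0$ we have $m=0$, and both sides are $\CC$.

Let $N\ge1$. The map of Proposition \ref{p:shift} is $\sQ$-equivariant, because $\sQ$ acts through a connected algebraic group whose Lie algebra is a quotient of $\lie q$. Compose its transpose with the injection \eqref{e:emb} for the balanced partition $\bfm'$. The result is a $\sQ$-equivariant map
\[
\rho:W_N(m\omega)^*\longrightarrow\CC_{-m_1\omega}\otimes\sigma^*H^0(Y_{N-1},\cL(\bfm'))
\]
such that $\rho(\xi)=0$ implies $\xi(v)=0$. By \eqref{e:push}, for each $\xi\in W_N(m\omega)^*$ the rule
\[
g\sQ\longmapsto[g,\rho(g^{-1}\xi)]
\]
defines a section of $\pi_*\cL(\bfm)$, that is, of $\cL(\bfm)$. This gives an equivariant map \eqref{e:emb}. If the section is zero, then $\xi(gv)=0$ for all $g\in\sG[[t]]$. The vectors $gv$ span $W_N(m\omega)$, so $\xi=0$. Hence \eqref{e:emb} is injective.

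Using \eqref{e:emb}, Proposition \ref{p:sections} and Lemma \ref{l:max}, we obtain
\[
\dim W_N(m\omega)\le\prod_{j=1}^N\dim V(m_j\omega)=\dim\bigl(V(\lambda_1)*\cdots*V(\lambda_N)\bigr).
\]
The surjection of Lemma \ref{l:onto} is therefore an isomorphism.\qed

\section{Final Remarks}\label{s:rem}

\subsection{An Example in Rank One}
Let $\lie g=\lie{sl}_2$ and $N=2$, so that $\sG/\sP=\mathbb P^1$, and let $m_1,m_2\ge0$. The $\sP$-module $\sigma^*V(m_2\omega)^*$ is the direct sum of its weight spaces, and \eqref{e:push} reads
\[
\pi_*\cL(m_1,m_2)=\bigoplus_{k=0}^{m_2}\cO_{\mathbb P^1}(m_1+m_2-2k).
\]
For $m_1\ge m_2$, Proposition \ref{p:sections} amounts to the Clebsch-Gordan rule. The order of the entries matters: $\cL(0,2)$ has a four-dimensional space of sections, although its Euler characteristic is $3$.

\subsection{The Role of the Hypotheses}
The proof shows that \eqref{e:emb} is an isomorphism. In its construction, the balance of $\bfm$ is used only to prove \eqref{e:rel}. No upper bound on $N$ is used. For large $N$, the module $W_N(m\omega)$ is the untruncated local Weyl module, so its known dimension $(\dim V(\omega))^m$ is recovered along the way.

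The condition $\het_i(\theta)=1$ is what makes $\sigma$ map $\lie q$ into $\lie g[t]$. Without it, neither Proposition \ref{p:shift} nor the tower $Y_N$ is available in the above form, and we make no claim about the remaining cases of the conjecture.

\end{document}
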